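\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\title[The ergodic theorem in $L^1$ for arithmetic sets]
{On the pointwise ergodic theorem in $L^1$\\ for Piatetski-Shapiro type sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

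\begin{document}

\begin{abstract}
We prove that the pointwise ergodic theorem along $\lfloor n\log n\rfloor$ fails in $L^1$ in every aperiodic ergodic system. The same is true along $\lfloor n\ell(n)\rfloor$ for every sufficiently regular slowly varying function $\ell$ tending to infinity. In the opposite direction, for $1<c<4/3$ we prove the $L^1$ theorem along $\lfloor n^c\rfloor$ and along $\lfloor p^c\rfloor$, $p$ prime. Consequently, if $h$ belongs to a Hardy field, $h(t)/t\to\infty$ and $\log h(t)/\log t\to c<4/3$, then the $L^1$ theorem holds along $\lfloor h(n)\rfloor$ if and only if $c>1$.
\end{abstract}

\maketitle

\section{Introduction}

In the late 1980s, Bourgain \cite{Bou} proved that for every measure-preserving system $(X,\mathcal B,\fm,T)$ and every $f\in L^r(X)$, $r>1$, the averages
\[
\frac1N\sum_{n=1}^N f(T^{a_n}x)
\]
converge almost everywhere when $a_n$ is an integer polynomial. A sequence for which this holds in every system and for every $f\in L^1(X)$ is called \emph{$L^1$-good}. Rosenblatt and Wierdl \cite{RW} conjectured that no sequence with $a_{n+1}-a_n\to\infty$ is $L^1$-good. Their prediction is correct for the squares, by Buczolich and Mauldin \cite{BM}. LaVictoire \cite{LaV2} showed that the higher powers and the primes are not $L^1$-good either.

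The general conjecture was disproved by Buczolich \cite{Buc}. Urban and Zienkiewicz \cite{UZ} found a natural counterexample, namely $\lfloor n^c\rfloor$ for $1<c<1.001$. Mirek \cite{Mir} treated the sequences
\begin{equation}\label{eq:seq}
a_n=\lfloor h(n)\rfloor,\qquad h(t)=t^c\ell(t),
\end{equation}
with $\ell$ slowly varying and $1<c<30/29$, and Daskalakis \cite{Das} extended this to other thin sets. The largest range known to us is $1<c<7/6$, obtained for $\lfloor n^c\rfloor$ by Krause and Sun \cite{KS}. For other deterministic examples see \cite{Chr}, and for random ones see \cite{LaV1,BCK}.

All these results on \eqref{eq:seq} require $c>1$. The case $c=1$, which includes
\[
\lfloor n\log n\rfloor,\qquad \lfloor n\log\log n\rfloor,\qquad
\big\lfloor n\exp\big(\sqrt{\log n}\big)\big\rfloor,
\]
has to our knowledge remained undecided. These sequences are denser than any $\lfloor n^c\rfloor$ with $c>1$. They are good in $L^r$ for $r>1$, see \cite{Mir,Das}, and Krause, Mirek and Trojan \cite{KMT} proved that they have the Hardy--Littlewood majorant property in the full range of exponents. It is therefore natural to expect them to be $L^1$-good. We show that they are not.

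A second question concerns the primes. Bahnson, Daskalakis, Dohadwala and Shah \cite{BDDS} proved the pointwise ergodic theorem along $\lfloor p^c\rfloor$ in $L^r$, $r>1$, for $1<c<4/3$, and Fragkos \cite{Fra} removed the upper bound on $c$. As far as we know, the endpoint $r=1$ was not known for any $c>1$. We obtain it in the whole range of \cite{BDDS}.

\subsection{Statement of the results}
Throughout, $h$ maps $[1,\infty)$ into $[0,\infty)$, and conditions on $h$ are imposed only for large arguments. A \emph{system} is an invertible measure-preserving transformation $T$ of a standard probability space $(X,\mathcal B,\fm)$.

\begin{definition}
Let $\calH_1$ be the family of $\mathcal C^2$ functions $h$ such that $h'(t)\to\infty$ and $th''(t)$ is positive and slowly varying.
\end{definition}

This family contains $t(\log t)^B$ for $B>0$ and the product of $t$ with any iterated logarithm. More generally it contains the class $\mathcal R_1$ of \cite{KMT}, since in the notation of that paper $th''(t)\sim\ell(t)\vartheta(t)$.

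\begin{definition}
For $1<c<2$ let $\calH_c$ be the family of functions $h$ which, for every $j\in\NN$, are eventually positive and of class $\mathcal C^j$, and satisfy
\[
\lim_{t\to\infty}\frac{t^jh^{(j)}(t)}{h(t)}=c(c-1)\cdots(c-j+1).
\]
\end{definition}

Let $\bA$ be either $\NN$ or the set $\PP$ of primes, and let $\bA_N=\bA\cap[1,N]$. For $N\ge2$ we put
\[
A_N^{\bA}f(x)=\frac1{|\bA_N|}\sum_{n\in\bA_N}f\big(T^{\lfloor h(n)\rfloor}x\big).
\]
The corresponding maximal function on $\ZZ$ is
\[
\calM_{\bA}f(x)=\sup_{N\ge2}\frac1{|\bA_N|}\sum_{n\in\bA_N}\big|f(x+\lfloor h(n)\rfloor)\big|.
\]
Our main result settles the case $c=1$.

\begin{theorem}\label{thm:1}
Let $h\in\calH_1$. Then $\calM_{\NN}$ is not of weak type $(1,1)$. In every aperiodic ergodic system there is a nonnegative $f\in L^1(X)$ such that
\[
\limsup_{N\to\infty}A_N^{\NN}f(x)=\infty\qquad\text{for almost every }x.
\]
\end{theorem}

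A polynomial amount of sparsity changes the answer.

\begin{theorem}\label{thm:2}
Let $1<c<4/3$, $h\in\calH_c$ and $\bA\in\{\NN,\PP\}$. There is $C>0$ such that for all $f\in\ell^1(\ZZ)$ and $\lambda>0$
\begin{equation}\label{eq:weak}
\big|\{x\in\ZZ:\calM_{\bA}f(x)>\lambda\}\big|\le C\lambda^{-1}\|f\|_{\ell^1(\ZZ)}.
\end{equation}
In particular, $\lfloor n^c\rfloor$ and $\lfloor p^c\rfloor$ are $L^1$-good.
\end{theorem}

\begin{corollary}\label{cor:1}
Suppose that $h$ belongs to a Hardy field, $h(t)/t\to\infty$, and $c=\lim_{t\to\infty}\log h(t)/\log t$ is smaller than $4/3$. Then $\lfloor h(n)\rfloor$ is $L^1$-good if and only if $c>1$.
\end{corollary}

Our proof of Theorem \ref{thm:2} resembles the method of \cite{KMT}. There a normalized sparse measure $\mu_N$ is written as a flat measure $\nu_N$ plus an error, van der Corput's lemma shows that the error is smaller by a power of $N$, and a $TT^*$ argument turns this saving into an estimate with no loss in $N$. We make a similar splitting, consider convolution with $\mu_N-\nu_N$, and estimate the $TT^*$ kernel pointwise in Proposition \ref{prop:1}. The passage from such an estimate to a weak type bound is due to Urban and Zienkiewicz \cite{UZ}; see also \cite{Chr,LaV1}.

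What is new in Theorem \ref{thm:2} is that we take majorants before applying $TT^*$. A smooth majorant removes the integer part, which enlarges the range of $c$. A sieve majorant, used for restriction estimates in \cite{GT1}, removes the primes, whose own $TT^*$ kernel would lead to a binary problem of Goldbach type.

When $c=1$ the $TT^*$ kernel does not become flat near the origin. There the averages behave like the X-ray transform in the plane, with different scales corresponding to different directions. Theorem \ref{thm:1} follows from a Perron tree whose compression is prescribed separately in each range of directions.

We do not know what happens for noninteger $c\ge4/3$. Also, since we use majorants, we do not obtain the jump and variation estimates proved in \cite{KS} for $c<7/6$.

\section{Some properties of the kernels}\label{sec:2}

In this section $1<c<4/3$, $h\in\calH_c$ and $\varepsilon=\min\{c-1,4-3c\}/20$. Implied constants may depend on $h$, and $N$ is large. We write $e(t)=e^{2\pi it}$, $\tilde F(x)=F(-x)$, and
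\[
L=h(N)=N^{c+o(1)},\qquad H=L/N,\qquad Q=N^{\varepsilon}.
\]
For $t\simeq N$ we have $h(t)\simeq L$, $h'(t)\simeq H$, $h''(t)\simeq H/N$ and $|h^{(j)}(t)|\lesssim_j LN^{-j}$. Let $\Gamma_N=N$ if $\bA=\NN$, and $\Gamma_N=N/\log(2N)$ if $\bA=\PP$.

We first choose a majorant for $\bA$. For the primes it is the smooth sieve weight of \cite[Appendix D]{GT2}.

\begin{lemma}\label{lem:1}
There is a nonnegative function $w(n)=\sum_{q\le Q}\lambda_q\ind{q\mid n}$, with $\sum_q|\lambda_q|\le Q$, such that $w(n)\gtrsim N/\Gamma_N$ for $n\in\bA\cap[N,2N)$. Moreover, if $\bar w$ and $\fS(d)$ denote the mean values of the periodic functions $w(n)$ and $w(n)w(n+d)$, then
\[
\bar w\lesssim1,\qquad \fS(0)\lesssim N/\Gamma_N,\qquad
\sum_{1\le d\le D}\fS(d)\lesssim D\quad\text{for all }D>0.
\]
\end{lemma}

\begin{proof}
For $\bA=\NN$ take $w\equiv1$. For $\bA=\PP$ let $z=N^{\varepsilon/3}$, fix a smooth $\chi:\RR\to[0,1]$ supported in $[-1,1]$ with $\chi(0)=1$, and put
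\[
w(n)=(\log z)\Big(\sum_{k\mid n}\boldsymbol\mu(k)\chi\Big(\frac{\log k}{\log z}\Big)\Big)^2,
\]
where $\boldsymbol\mu$ is the M\"obius function. Then $w$ has the required form, and $w(p)=\log z$ for primes $p>z$.

Write $e^u\chi(u)=\int\Psi(t)e^{-itu}\dd t$ with $\Psi$ a Schwartz function. Only $k\le z$ contribute to the inner sum, so it equals
\[
\int\Psi(t)\prod_{p\le z,\ p\mid n}\big(1-p^{-(1+it)/\log z}\big)\dd t .
\]
Let $\theta_p(t)=\min\{2,(1+|t|)\log p/\log z\}$. By the Cauchy--Schwarz inequality,
\[
w(n)\lesssim(\log z)\int|\Psi(t)|\prod_{p\le z,\ p\mid n}\theta_p(t)^2\dd t .
\]
Splitting at $p=z^{1/(1+|t|)}$ and using Mertens' estimates, we get
\[
\sum_{p\le z}\theta_p(t)^2/p\lesssim\log(2+|t|).
\]

We insert the bound for $w$ twice into $w(n)w(n+d)$, replace both integration variables in $\theta_p$ by the one of larger modulus, and average over $n$ by the Chinese remainder theorem. The factor at $p\le z$ is
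\begin{align*}
1-\frac2p+\frac{2\theta_p^2}p&\le\Big(1-\frac1p\Big)^2\Big(1+\frac{8\theta_p^2}p\Big)&&\text{if }p\nmid d,\\
1-\frac1p+\frac{\theta_p^4}p&\le\Big(1-\frac1p\Big)\Big(1+\frac{8\theta_p^2}p\Big)&&\text{if }p\mid d.
\end{align*}
The product of the factors $1+8\theta_p^2/p$ grows at most polynomially in $t$, so it is absorbed by $\Psi$. Hence $\fS(0)\lesssim\log z$, and for $d\ge1$
\[
\fS(d)\lesssim\prod_{p\mid d}(1-1/p)^{-1}.
\]
The last function is bounded on average. The same computation with one copy of $w$ gives $\bar w\lesssim1$.
\end{proof}

Expanding $w$, we see that for every interval $I$ and every integer $d$
\begin{equation}\label{eq:int}
\sum_{n\in I}w(n)w(n+d)=\fS(d)|I|+\calO(Q^2).
\end{equation}

Fix smooth nonnegative functions $\eta$ and $\phi$ such that $\eta$ is supported in $[1/2,4]$ and equals $1$ on $[1,2]$, while $\phi$ is even, supported in $[-3,3]$, and equals $1$ on $[-2,2]$. Let $\Phi=\phi*\phi$. On $\RR$ we define the sparse kernel and its flat counterpart by
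\begin{align*}
\mu_N(y)&=\frac1N\sum_{n}w(n)\eta(n/N)\phi(y-h(n)),\\
\nu_N(y)&=\frac{\bar w}N\int\eta(t/N)\phi(y-h(t))\dd t.
\end{align*}
Both are supported in $\{|y|\lesssim L\}$. Substituting $h(t)$ for $t$ as the variable of integration gives
\begin{equation}\label{eq:nu}
0\le\nu_N\lesssim L^{-1},\qquad|\nu_N'|\lesssim L^{-2}.
\end{equation}

\begin{proposition}\label{prop:1}
Let $\calE_N=\mu_N-\nu_N$. There is $C>0$ such that
\[
|\calE_N*\tilde\calE_N(x)|\lesssim
\Gamma_N^{-1}\Phi(x)+L^{-1}\ind{|x|\le LN^{-\varepsilon}}+L^{-1}N^{-\varepsilon}\ind{|x|\le CL}.
\]
\end{proposition}

The left-hand side is even and vanishes for $|x|>CL$, so we assume $0\le x\le CL$. The main task is to estimate
\[
S(x)=N^2\mu_N*\tilde\mu_N(x)=\sum_{m,n}w(m)w(n)\eta(m/N)\eta(n/N)\Phi\big(x+h(n)-h(m)\big).
\]
We put $D=x/H$.

\subsection{The estimate for $x<N/H$}
By \eqref{eq:int}, the terms with $m=n$ contribute $\calO(N^2\Gamma_N^{-1}\Phi(x))$. Let $m=n+d$ with $d\ne0$. Since $|h(n+d)-h(n)|\simeq|d|H$ and $H$ is large, a nonzero term has $d\ge1$ and $d\simeq D$.

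For fixed $d$, the function $t\mapsto h(t+d)-h(t)$ has derivative $\simeq dH/N$. Thus $n$ is confined to an interval of length $\calO(N/(DH))$. By \eqref{eq:int} and Lemma \ref{lem:1}, these terms contribute
\[
\lesssim\sum_{d\simeq D}\Big(\fS(d)\frac N{DH}+Q^2\Big)\lesssim\frac NH+\frac{NQ^2}{H^2}\lesssim\frac NH,
\]
because $D<N/H^2$ and $Q^2\le H$. Therefore,
\begin{equation}\label{eq:near}
\mu_N*\tilde\mu_N(x)\lesssim\Gamma_N^{-1}\Phi(x)+L^{-1}.
\end{equation}

\subsection{The estimate for $x\ge N/H$}
We expand both weights. Let $G_n(u)=\eta(u/N)\Phi(x+h(n)-h(u))$ and $\hat G_n(\xi)=\int G_n(u)e(-\xi u)\dd u$. Poisson summation in $m$ gives $S(x)=\sum_{q,r\le Q}\lambda_q\lambda_rS_{q,r}$, where
\[
S_{q,r}=\frac1r\sum_{k\in\ZZ}\ \sum_{q\mid n}\eta(n/N)\hat G_n(k/r).
\]
The function $G_n$ is supported in an interval of length $\calO(1/H)$, and $|G_n^{(j)}|\lesssim_jH^j$. Repeated integration by parts shows that the terms with $|k|>rHN^\varepsilon$ contribute $\calO(1)$.

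For $|v|\le6$ and $t\in[N/2,4N]$ define $u=u_v(t)$ by $h(u)=h(t)+x+v$. Then $u\simeq N$, $u'\simeq1$ and $u-t\simeq D$. A change of variables gives
\[
\eta(n/N)\hat G_n(\xi)=\int\Phi(v)a_v(n)e(-\xi u_v(n))\dd v,\qquad
a_v(t)=\frac{\eta(t/N)\eta(u_v(t)/N)}{h'(u_v(t))}.
\]
The amplitude $a_v$ has compact support and total variation $\calO(1/H)$. Replacing the sum over $n$ by an integral, we find that the term $k=0$ equals
\[
\frac1{qr}\iint\eta(t/N)\eta(u/N)\Phi\big(x+h(t)-h(u)\big)\dd u\dd t+\calO(1).
\]

Now let $0<|k|\le rHN^\varepsilon$, and put $\theta=h''/(h')^2$. Differentiating the equation for $u$ twice, we obtain
\[
u''(t)=\frac{h'(t)^2}{h'(u)}\big(\theta(t)-\theta(u)\big).
\]
The definition of $\calH_c$ gives $\theta'(t)\sim-(c-1)/(th(t))$, and so $u''\simeq D/N^2$. Hence the phase $s\mapsto ku_v(qs)/r$ has second derivative of size $|k|q^2D/(rN^2)$ on an interval of length $\calO(N/q)$. By van der Corput's lemma \cite[Theorem 2.2]{GK} and summation by parts,
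\[
\Big|\sum_{q\mid n}a_v(n)e\big(-ku_v(n)/r\big)\Big|
\lesssim\frac1H\bigg(\Big(\frac{|k|D}r\Big)^{1/2}+N\Big(\frac r{|k|D}\Big)^{1/2}\bigg).
\]
Summing over $k$ and dividing by $r$, we see that these terms contribute
\[
\lesssim N^{2\varepsilon}\big(x^{1/2}+Nx^{-1/2}\big)\lesssim N^{2\varepsilon}L^{1/2}
\]
to $S_{q,r}$, since $N/H\le x\le CL$. Finally, we sum over $q$ and $r$, using $\sum_q\lambda_q/q=\bar w$. As $L^{3/2}\le N^{2-5\varepsilon}$, we arrive at
\begin{equation}\label{eq:far}
\big|\mu_N*\tilde\mu_N(x)-\nu_N*\tilde\nu_N(x)\big|\lesssim N^{4\varepsilon-2}L^{1/2}\le L^{-1}N^{-\varepsilon}.
\end{equation}

\subsection{Concluding remarks}
For every $x\in\RR$ we have $\mu_N*\tilde\nu_N(x)=N^{-1}\sum_nw(n)V(n)$, where
\[
V(t)=\eta(t/N)(\phi*\tilde\nu_N)(x-h(t)).
\]
By \eqref{eq:nu}, $V$ has total variation $\calO(1/L)$. Expanding $w$, we get
\[
\mu_N*\tilde\nu_N=\nu_N*\tilde\nu_N+\calO\big(Q/(NL)\big),
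\]
and by reflection the same holds for $\nu_N*\tilde\mu_N$. Thus
\[
\calE_N*\tilde\calE_N=\mu_N*\tilde\mu_N-\nu_N*\tilde\nu_N+\calO(L^{-1}N^{-\varepsilon}).
\]
Since $\nu_N*\tilde\nu_N\lesssim L^{-1}$ and $N/H\le LN^{-\varepsilon}$, Proposition \ref{prop:1} follows from \eqref{eq:near} and \eqref{eq:far}. \qed

\smallskip
The proof of \eqref{eq:near} used that $h'$ changes by an amount comparable to $H$ on $[N,2N]$. For $h\in\calH_1$ it changes only by $o(H)$. The small differences $h(n+d)-h(n)$ then stay in thin layers around the multiples of $H$. In the next section we stack these layers to form a plane.

\section{Proof of Theorem \ref{thm:1}}

For a nonnegative continuous function $B$ on $\RR^2$ with compact support, let
\[
\rho_g(y)=\int B(a,y+ga)\dd a
\]
be its X-ray transform along lines of slope $g$. It is the density of the image of $B$ under $(a,y)\mapsto y-ga$.

\begin{proposition}\label{prop:2}
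For every $J\in\NN$ there is such a function $B$, with $\iint B=1$, for which the bounded open set
\[
U=\big\{(g,y):J<g<2J,\ \rho_g(y)>2^g/16\big\}
\]
satisfies $\iint_U2^g\dd g\dd y\ge J/200$.
\end{proposition}

We use the binary form of the Perron tree, as in Keich \cite{Kei}, but with unevenly spaced parameters. The second moment computation below follows C\'ordoba \cite{Cor}. The idea of prescribing projections separately in different directions goes back to Falconer \cite{Fal}.

\begin{lemma}\label{lem:2}
For every $J\in\NN$ there is $B$ as above, with $\iint B=1$, such that for each integer $s$ with $J\le s<2J$
\begin{gather}
|\supp\rho_g|\le4\cdot2^{-s}\qquad\text{for all }g\in[s,s+1),\label{eq:supp}\\
\int_s^{s+1}\|\rho_g\|_{L^2(\RR)}^2\dd g\le50\cdot2^s.\label{eq:energy}
\end{gather}
\end{lemma}

\begin{proof}
Let $g_1<\dots<g_n$ be the elements of
\[
\bigcup_{s=J}^{2J}\big(2^{-s}\ZZ\cap[s,s+1)\big),
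\]
and put $g_j=G:=2J+1$ for $j>n$. The gaps $\Delta_j=g_{j+1}-g_j$ are nonincreasing, and their sum is $J+1$. In particular,
\begin{equation}\label{eq:tail}
\sum_{i>j}2^{-i}(g_i-g_j)\le\Delta_j\sum_{i>j}2^{-i}(i-j)=2^{1-j}\Delta_j.
\end{equation}
For $a=\sum_j\epsilon_j2^{-j}\in[0,1)$, written in binary without an infinite tail of ones, let
\[
\psi(a)=\sum_j\epsilon_j2^{-j}g_j.
\]
Let $\sigma$ and $\sigma_g$ be the images of Lebesgue measure on $[0,1)$ under the maps $a\mapsto(a,\psi(a))$ and $a\mapsto\psi(a)-ga$, respectively.

We take $B=\sigma*\omega$, where $\omega$ is a continuous probability density. Its support is chosen so small that $|y-ga|\le2^{-n-2J}$ on it for all $g\in[J,2J]$. Then $\rho_g$ is the convolution of $\sigma_g$ with a probability density supported in $[-2^{-n-2J},2^{-n-2J}]$.

To prove \eqref{eq:supp}, choose $j$ with $g_j\le g<g_{j+1}$, so that $\Delta_j=2^{-s}$. Once the first $j$ digits of $a$ are fixed, \eqref{eq:tail} shows that
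\[
\psi(a)-ga=\sum_i\epsilon_i2^{-i}(g_i-g)
\]
lies in an interval of length $2^{1-j-s}$. Hence
\[
|\supp\rho_g|\le2^j\big(2^{1-j-s}+2^{1-n-2J}\big)\le4\cdot2^{-s}.
\]

We turn to \eqref{eq:energy}. Let $R=G-s$, so that $2\le R\le J+1$ and $R/2\le G-g\le R$ for $g\in[s,s+1]$. On each dyadic interval of length $2^{-n}$ the function $\psi$ is affine with slope $G$. Therefore $\sigma_g$ has density
\[
\frac1{G-g}\sum_{a\in2^{-n}\ZZ\cap[0,1)}\ind{\psi(a)-ga+[0,\,2^{-n}(G-g))}.
\]
Consequently,
\begin{equation}\label{eq:pairs}
\|\rho_g\|_{L^2}^2\le\frac{2^{1-n}}R\,
\#\big\{(a,a'):|\psi(a)-\psi(a')-g(a-a')|\le2^{-n}R\big\},
\end{equation}
where $a,a'\in2^{-n}\ZZ\cap[0,1)$. The pairs with $a=a'$ contribute at most $1$.

Consider the pairs whose digits first differ in position $j$, and for which $|a-a'|=k2^{-n}$. There are at most $2^jk$ of them, since $a$ and $a'$ lie on opposite sides of the midpoint of one of $2^{j-1}$ dyadic intervals. Each satisfies the inequality in \eqref{eq:pairs} on a set of $g$ of measure at most $2R/k$. Thus, if only distances $|a-a'|\le r_j$ can occur, position $j$ contributes at most
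\[
\sum_{1\le k\le2^nr_j}2^jk\cdot\frac{2^{1-n}}R\cdot\frac{2R}k\le2^{j+2}r_j
\]
to the integral in \eqref{eq:energy}.

We may always take $r_j=2^{1-j}$, which gives a contribution of at most $8$. We do so for the indices with $g_j\in[s-1,s+2]$, of which there are at most $4\cdot2^s$. For the remaining indices $|g-g_j|\ge1$. By \eqref{eq:tail},
\[
|\psi(a)-\psi(a')-g_j(a-a')|\le2^{1-j}\Delta_j,
\]
so the inequality in \eqref{eq:pairs} allows us to take $r_j=2^{1-j}\Delta_j+2^{-n}R$. These indices contribute at most
\[
\sum_{j\le n}\big(8\Delta_j+2^{j+2-n}R\big)\le16(J+1)\le16\cdot2^s.
\]
Adding the three contributions gives \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:2}]
Take $B$ from Lemma \ref{lem:2}. For $J\le s<2J$ let $U_s$ be the part of $U$ where $s<g<s+1$. Each $\rho_g$ has integral $1$. By \eqref{eq:supp}, its integral over $\{\rho_g\le2^g/16\}$ is at most $1/2$. The Cauchy--Schwarz inequality and \eqref{eq:energy} give
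\[
\frac14\le\Big(\iint_{U_s}\rho_g(y)\dd g\dd y\Big)^2\le50\cdot2^s|U_s|.
\]
It remains to sum over $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix $J$, and take $B$ and $U$ from Proposition \ref{prop:2}. We let $N\to\infty$ with $J$ and $B$ fixed. Put
\[
H=h'(N),\qquad\kappa=Nh''(N)\log2 .
\]
By the uniform convergence theorem for slowly varying functions,
\begin{equation}\label{eq:slope}
h'(2^gN)=H+\kappa(g+o(1)),
\end{equation}
uniformly for $g$ in compact subsets of $\RR$. The left-hand side is positive, and $g$ may be any fixed negative number, so $\kappa=o(H)$. Moreover, $H\to\infty$, and both $H$ and $\kappa$ are $N^{o(1)}$. Let $m=\lceil\sqrt H/\min\{\kappa,\sqrt\kappa\}\rceil$. Considering the cases $\kappa\le1$ and $\kappa\ge1$ separately, we find that
\begin{equation}\label{eq:m}
m\to\infty,\qquad m=o(N),\qquad m\kappa\to\infty,\qquad m\kappa=o(H).
\end{equation}

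We define a nonnegative finitely supported function on $\ZZ$ by
\[
f(x)=\sum_{i\in\ZZ}B\Big(\frac im,\frac{x-iH}{m\kappa}\Big).
\]
Comparing Riemann sums with the integral of $B$, we get $\|f\|_{\ell^1}=(1+o(1))m^2\kappa$.

Call a pair $(n,x)\in\NN\times\ZZ$ \emph{admissible} if the point
\[
(g,y)=\Big(\log_2\frac nN,\ \frac{x+h(n)}{m\kappa}\Big)
\]
belongs to $U$. For such a pair and $|i|\lesssim m$, the mean value theorem, \eqref{eq:slope} and \eqref{eq:m} give
\[
\frac{x+\lfloor h(n+i)\rfloor-iH}{m\kappa}=y+g\frac im+o(1),
\]
uniformly in $n$, $x$ and $i$. We bound $f(x+\lfloor h(n+i)\rfloor)$ from below by its $i$th summand. Since $B$ is uniformly continuous, for large $N$ we obtain
\[
\sum_{n'\le2n}f\big(x+\lfloor h(n')\rfloor\big)\ge m\big(\rho_g(y)-o(1)\big)\ge\frac{m2^g}{32}.
\]
As $n=2^gN$, this means that
\[
\calM_{\NN}f(x)\ge\lambda:=\frac m{64N}.
\]

Distinct admissible pairs have distinct $x$. Indeed, $x=-h(n)+\calO(m\kappa)$, whereas $h(n+1)-h(n)\ge H$ and $m\kappa=o(H)$. For each $n$ the possible values of $y$ form a progression of step $1/(m\kappa)\to0$. Exhausting the open set $U$ by finite unions of rectangles, we see that the number of admissible pairs is at least
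\[
(1-o(1))\,m\kappa N\log2\iint_U2^g\dd g\dd y .
\]
Therefore,
\[
\liminf_{N\to\infty}\frac{\lambda\,|\{x:\calM_{\NN}f(x)\ge\lambda\}|}{\|f\|_{\ell^1}}\ge\frac{\log2}{64}\cdot\frac J{200}.
\]
Since $J$ is arbitrary, $\calM_{\NN}$ is not of weak type $(1,1)$.

The rest is the classical argument of Conze \cite{Con} and Sawyer \cite{Saw}. Let the system be aperiodic and ergodic, and write $A^*=\sup_NA_N^{\NN}$. For each $k\in\NN$, after a rescaling and a translation, we have found a finitely supported $f\ge0$ and a nonempty finite set $E$ such that
\[
\calM_{\NN}f\ge k\ \text{ on }E,\qquad\|f\|_{\ell^1}\le2^{-k}|E|,
\]
with $E\cup\supp f$ contained in some interval $[0,R)$. By Rokhlin's lemma there is a set $Y$ of positive measure with $Y,TY,\dots,T^{R-1}Y$ disjoint. Put
\[
f_k=\sum_jf(j)\ind{T^jY},\qquad E_k=\bigcup_{j\in E}T^jY.
\]
Then $A^*f_k\ge k$ on $E_k$, and $\|f_k\|_{L^1}\le2^{-k}\fm(E_k)$.

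By the mean ergodic theorem, for every measurable $Z$ there is $t$ with $\fm(Z\cap T^{-t}E_k)\ge\fm(Z)\fm(E_k)/2$. Choosing translates greedily, we find $t_1,\dots,t_r$, with $r=\lceil2k/\fm(E_k)\rceil$, such that the sets $T^{-t_i}E_k$ cover $X$ up to a set of measure at most $e^{-k}$. The function $F_k=\sum_if_k\circ T^{t_i}$ satisfies $\|F_k\|_{L^1}\le3k2^{-k}$, and $A^*F_k\ge k$ outside that set. Thus $F=\sum_kF_k$ is integrable, and $A^*F=\infty$ almost everywhere by the Borel--Cantelli lemma. Each $A_N^{\NN}F$ is finite almost everywhere, so the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

We return to the notation of Section \ref{sec:2}. From now on $N$ runs over the powers of two, and $L=h(N)$ varies with $N$. Let
\[
K_N(y)=\Gamma_N^{-1}\sum_{n\in\bA\cap[N,2N)}\phi(y-h(n)).
\]
By Chebyshev's estimates, $\|K_N\|_{L^1}\lesssim1$ and $|\supp K_N|\lesssim\Gamma_N$. For large $N$, Lemma \ref{lem:1} gives $K_N\lesssim\mu_N$.

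\begin{proof}[Proof of Theorem \ref{thm:2}]
Given $f\in\ell^1(\ZZ)$, put $F(y)=|f(-\lfloor y\rfloor)|$ for $y\in\RR$. Since $F$ is constant on the intervals $[j,j+1)$ and $\phi=1$ on $[-2,2]$, we have
\[
\big|f(-\lfloor x\rfloor+\lfloor h(n)\rfloor)\big|\le\int\phi(y-h(n))F(x-y)\dd y .
\]
Also $\sum_{N\le M}\Gamma_N\lesssim|\bA_M|$ for $M\ge2$. Hence
\[
\calM_{\bA}f(-\lfloor x\rfloor)\lesssim\sup_NK_N*F(x).
\]
Finitely many $N$ give an operator bounded on $L^1(\RR)$, so we consider only large $N$. By homogeneity, it suffices to show that for some constant $C_0$
\begin{equation}\label{eq:goal}
\big|\{x\in\RR:\sup_NK_N*F(x)>C_0\}\big|\lesssim\|F\|_{L^1}.
\end{equation}

Let $I$ range over the maximal dyadic intervals on which the average of $F$ exceeds $1$. Then $\int_IF\le2|I|$ and $\sum_I|I|\le\|F\|_{L^1}$, and $F\le1$ almost everywhere outside these intervals. For each $N$ we have, almost everywhere,
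\[
F\le1+F\ind{F>\Gamma_N}+\sum_{|I|>L}F\ind I+b_N,\qquad
b_N=\sum_{|I|\le L}F\ind I\ind{F\le\Gamma_N}.
\]

The first term is harmless, since $K_N*1\lesssim1$. For the second, the set $\{F>\Gamma_N\}$ is a union of unit intervals and $\Gamma_N$ grows geometrically. Therefore,
\[
\sum_N\big|\supp K_N*(F\ind{F>\Gamma_N})\big|\lesssim\sum_N\Gamma_N|\{F>\Gamma_N\}|\lesssim\|F\|_{L^1}.
\]
For the third, if $|I|>L$ then $K_N*(F\ind I)$ is supported in a fixed dilate of $I$. These dilates have total measure $\calO(\|F\|_{L^1})$.

Only for the last term do we pass to the majorant:
\[
K_N*b_N\lesssim\mu_N*b_N\le\nu_N*F+|\calE_N*b_N|.
\]
By \eqref{eq:nu}, $\sup_N\nu_N*F$ is dominated by the Hardy--Littlewood maximal function of $F$. Thus \eqref{eq:goal} will follow from Chebyshev's inequality once we prove
\begin{equation}\label{eq:L2}
\sum_N\|\calE_N*b_N\|_{L^2}^2\lesssim\|F\|_{L^1}.
\end{equation}

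Let $r>0$ and $x\in I$. The intervals $I'$ with $|I'|\le|I|$ which meet $[x-r,x+r]$ have total length at most $2(r+|I|)$. By symmetry,
\[
\iint_{|x-y|\le r}b_N(x)b_N(y)\dd x\dd y\lesssim\sum_{|I|\le L}(r+|I|)\int_IF.
\]
We use this with $r=LN^{-\varepsilon}$ and $r=CL$. Proposition \ref{prop:1} yields
\begin{align*}
\|\calE_N*b_N\|_{L^2}^2&=\iint b_N(x)b_N(y)\,\calE_N*\tilde\calE_N(x-y)\dd x\dd y\\
&\lesssim\Gamma_N^{-1}\int_{F\le\Gamma_N}F^2+\sum_{|I|\le L}\Big(N^{-\varepsilon}+\frac{|I|}L\Big)\int_IF.
\end{align*}
Since $\Gamma_N$, $N^\varepsilon$ and $L$ grow geometrically, summation over $N$ gives \eqref{eq:L2}. This proves \eqref{eq:weak}.

By Calder\'on's transference principle \cite{Cal}, the operator $\sup_N|A_N^{\bA}f|$ is of weak type $(1,1)$ in every system. Hence the set of $f\in L^1(X)$ for which $A_N^{\bA}f$ converges almost everywhere is closed. It is known to contain $L^2(X)$ in the following two cases:
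\begin{enumerate}
\item $\bA=\NN$, and $h$ is a Hardy field function such that $\log h(t)/\log t$ tends to a noninteger $c>1$, by \cite{BKQW};
\item $\bA=\PP$, and $h(t)=t^c$ with $1<c<4/3$, by \cite{BDDS}.
\end{enumerate}
Whenever $h$ satisfies the hypothesis of the theorem and one of these conditions, we obtain convergence for all $f\in L^1(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
We may assume that the Hardy field contains $t$. For each of its nonzero elements $u$, the ratio $tu'(t)/u(t)$ has a limit in $[-\infty,\infty]$, and this limit equals that of $\log|u(t)|/\log t$.

If $c>1$, we apply this to $h,h',h'',\dots$ in turn and find that $h\in\calH_c$. By case (1) above, $\lfloor h(n)\rfloor$ is $L^1$-good.

If $c=1$, then $h'\to\infty$, and so $u(t)=th''(t)$ is eventually positive. A positive limit of $tu'/u$ would force $c>1$, and a negative one would make $h'$ bounded. Thus the limit is zero and $u$ is slowly varying. Hence $h\in\calH_1$, and Theorem \ref{thm:1} applies.
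\end{proof}

\end{document}
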